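\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\title[Energy equality for steady Navier--Stokes flows]{Energy equality for steady Navier--Stokes flows with critical decay of the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady Navier--Stokes flows with zero total flux in an exterior domain of $\R^n$, which are either plane ($n=2$) or axisymmetric without swirl ($n=3$). Assuming that the velocity tends to zero and that the vorticity is $O(|x|^{-n/2})$, we prove that the Dirichlet integral is finite and that the energy equality holds. In particular, the only such flow vanishing on the boundary is the rest state. The exponent $n/2$ is the borderline for square integrability. No smallness is required, and in the plane no rate of decay is imposed on the velocity. We also show that a bounded plane flow around a fixed obstacle is at rest if its vorticity is $o(|x|^{-1})$, and this is sharp. The proof combines a partition of the flow into eddies with a cut-off built from the vorticity and the head pressure.

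\medskip
\noindent\textsc{Keywords}: steady Navier--Stokes equations, exterior domains, energy equality, Liouville theorem, stream function, level sets.

\medskip
\noindent\textsc{MSC (2020)}: 35Q30, 35B53, 76D05.
\end{abstract}

\maketitle

\section{Introduction and notation}

Let $\Omega\subset\R^n$, $n\in\{2,3\}$, be a connected open set with compact complement. We are concerned with the \emph{steady Navier--Stokes equations}
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dive u=0\qquad\text{in }\Omega,
\end{equation}
mostly for a fluid which is at rest at infinity:
\begin{equation}\label{zero}
u(x)\to0\qquad\text{as }|x|\to\infty.
\end{equation}
Solutions are understood to be smooth in $\Omega$, and therefore they are real analytic. We denote by $\omega=\curl u$ the vorticity and by $\Phi=p+\frac12|u|^2$ the head pressure. A solution with $\nabla u\in L^2(\Omega)$ is called a \emph{D-solution}. This class goes back to Leray \cite{Le}.

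The question we address is whether a flow can receive energy from infinity, or lose energy to it.

\begin{definition}\label{def:energy}
A solution of \eqref{NS} satisfies the \emph{energy equality} if, for all large $R$,
\begin{equation}\label{EE}
\int_{|x|>R}|\nabla u|^2\,dx=\int_{|x|=R}\big(\Phi\,u\cdot\nu-u\cdot\partial_\nu u\big)\,dS,
\qquad \nu=\frac{x}{|x|}.
\end{equation}
\end{definition}

If $u=0$ on $\partial\Omega$, the right-hand side of \eqref{EE} equals $-\int_{\Omega\cap B_R}|\nabla u|^2$, so the energy equality forces $u\equiv0$.

In the plane, Gilbarg and Weinberger \cite{GW} proved that the vorticity of a D-solution is $o(|x|^{-3/4})$. Building on their work and on that of Amick \cite{Am}, Korobkov, Pileckas and Russo \cite{KPR19} showed that $u$ has a uniform limit at infinity. When this limit is not zero, the far field is governed by the Oseen equations and is well understood \cite{Sa,Ga}. When it is zero, even the following statement is open.

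\begin{conjecture}[Amick \cite{Am}]\label{conj}
A plane D-solution which satisfies \eqref{zero} and vanishes on $\partial\Omega$ is identically zero.
\end{conjecture}

Galdi \cite{Ga99} showed that a positive answer would yield flows past a symmetric obstacle for an unbounded set of Reynolds numbers. The partial results known to us require algebraic decay of the velocity, in a pointwise or averaged sense. For instance, Guo and Wang \cite{GuoW} treat D-solutions with $u\in L^4$. The obstruction is the cubic term $\Phi u$. A direct estimate of its flux through a large circle calls for $u=o(|x|^{-1/3})$, and by scaling this corresponds to $\omega=o(|x|^{-4/3})$.

The three-dimensional problem is open even for $\Omega=\R^3$. In that case the solution is trivial if $u\in L^{9/2}$ \cite[Theorem X.9.5]{Ga}, or if $\omega=o(|x|^{-5/3})$ \cite{KTW}. The last exponent has recently been lowered by Wu \cite{Wu}, and then to $8/5$ by Lee \cite{Lee}. These results need no symmetry. Axisymmetric flows without swirl in $\R^3$ which satisfy \eqref{zero} are known to be trivial \cite{KNSS,KPR15}, but the proofs rest on the maximum principle for the vorticity. They do not apply in the presence of an obstacle, whose boundary generates vorticity.

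In both dimensions the natural limit for conditions of this kind is $|x|^{-n/2}$, the rate at which the vorticity ceases to be automatically square integrable. We reach this rate for flows having a stream function.

\begin{definition}
A solution of \eqref{NS} is \emph{admissible} if either $n=2$, or $n=3$ and the flow is axisymmetric without swirl, that is $u=u_r(r,z)e_r+u_z(r,z)e_z$, and if in addition $\int_{|x|=R}u\cdot\nu\,dS=0$ for large $R$.
\end{definition}

\begin{mthm}
Let $u$ be an admissible solution. Assume that, as $|x|\to\infty$, one of the following conditions holds:
\begin{enumerate}
\item[\rm(a)] $u\to0$ and $\omega=O(|x|^{-n/2})$;
\item[\rm(b)] $n=2$, $u=O(1)$ and $\omega=o(|x|^{-1})$.
\end{enumerate}
Then $\nabla u$ is square integrable near infinity and the energy equality holds.
\end{mthm}

The following Liouville theorem is a consequence.

\begin{corollary}\label{cor:liouville}
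Let $\partial\Omega$ be Lipschitz. Let $u$ be a solution of \eqref{NS}, plane or axisymmetric without swirl, which belongs to $H^1(\Omega\cap B_R)$ for every $R$ and has zero trace on $\partial\Omega$. If {\rm(a)} or {\rm(b)} holds, then $u\equiv0$.
\end{corollary}

\begin{remark}
In (b) one cannot replace $o$ by $O$, and in (a) for $n=2$ one cannot replace $u\to0$ by boundedness. Indeed, the flows past an obstacle constructed by Finn and Smith \cite{FS} are bounded and nontrivial, vanish on $\partial\Omega$, and have vorticity $O(|x|^{-1})$; see \cite{Bab,Cl} and \cite[Section XII.8]{Ga}. The vorticity is of order $|x|^{-1}$ also in the formal far field proposed by Guillod and Wittwer \cite{GuW} for plane flows with \eqref{zero} and nonzero net force.
\end{remark}

\begin{remark}
Conjecture \ref{conj} is not settled in full, since a plane D-solution with \eqref{zero} is not known to satisfy $\omega=O(|x|^{-1})$. Corollary \ref{cor:liouville} shows that a counterexample must have $\limsup_{|x|\to\infty}|x||\omega|=\infty$. In another respect the result goes beyond the conjecture, because the finiteness of the Dirichlet integral is a conclusion rather than an assumption.
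\end{remark}

\subsection{Structure of the paper}

Section \ref{s:setting} puts the two cases in a common two-dimensional form. In this outline we take $n=2$. If $\psi$ is the stream function, the energy is transported by the current
\[
J=-\psi\nabla^\perp\Phi-\omega\nabla\psi,\qquad \dive J=-\omega^2,
\]
and we have to show that its flux at infinity vanishes. We do not compute this flux on circles. We compute it across the boundary of the set
\[
\{|\omega|<s,\ |\Phi|<\delta\sqrt s\},
\]
which is a neighbourhood of infinity once the pressure is normalized.

In Section \ref{s:levels} we study the level curves of the vorticity. The basic tool is Amick's observation \cite{Am} that $\gamma=\Phi-\psi\omega$ is monotone along them. It gives a bound for $\int|\nabla\omega|^2$ over the sets where both $\omega$ and $\gamma$ are small. To use this bound, we need $|\psi|$ to be at most of order $\delta|\omega|^{-1/2}$.

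The next two sections describe where that inequality can fail. In Section \ref{s:crossing} we prove that the vorticity cannot pass from $s$ to $2s$ on a connected set where $|\psi|$ exceeds roughly $\delta s^{-1/2}$. This threshold reflects the boundary layer scaling of advection--diffusion in cellular flows \cite{NPR}, although we assume nothing about the geometry of the streamlines. In Section \ref{s:eddies} we deduce that the exceptional set is covered by disjoint eddies, on each of which the vorticity has a fixed sign and a fixed order of magnitude. We then truncate $\psi$ in each eddy at its own height.

Testing a planar transport equation with functions of the Hamiltonian, separately on each connected component, is a technique of Alberti, Bianchini and Crippa \cite{ABC}, localized by Bianchini, Bonicatto and Gusev \cite{BBG}. A truncated stream function is also used as a test function by Sun and Zhang \cite{SZ} in the half-plane. The balance \eqref{PB} below is a form of the Prandtl--Batchelor condition on closed streamlines \cite{Bat}.

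The flux is estimated in Section \ref{s:flux}, and Section \ref{s:main} concludes the proof of the Main Theorem.

\subsection{Notation}

We adopt the following conventions:
\begin{itemize}
\item $B_R$ and $S_R$ are the ball and the sphere (or circle) of radius $R$ centred at the origin;
\item $\nabla^\perp=(-\partial_2,\partial_1)$;
\item $\one_V$ is the indicator function of $V$, and $f^\pm=\max(\pm f,0)$;
\item a number is \emph{dyadic} if it is an integer power of $2$;
\item $U(R)=\sup_{|x|\ge R}|u|$ and $M(R)=\sup_{|x|\ge R}|\omega|$;
\item $C$ is a constant which may change from line to line and, unless otherwise stated, may depend on the solution.
\end{itemize}

\section{Setting of the problem}\label{s:setting}

From now on $u$ is an admissible solution satisfying (a) or (b). Fix $R_0\ge1$ such that $\R^n\setminus\Omega\subset B_{R_0/2}$. Fix also a smooth radial function $0\le\varphi\le1$ which vanishes near $\overline B_{R_0}$ and equals $1$ outside $B_{2R_0}$. The statements ``$\omega\in L^2$'' and ``$\nabla u\in L^2$'' refer to a neighbourhood of infinity in $\R^n$.

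\subsection{The stream function}

If $n=2$, set
\[
E=\{|x|>R_0\},\qquad \varrho=1,\qquad \xi=\omega.
\]
If $n=3$, write $\omega=\omega_\theta e_\theta$, use the coordinates $(x_1,x_2)=(r,z)$, and set
\[
E=\{|x|>R_0,\ x_1>0\},\qquad \varrho=x_1,\qquad \xi=-\omega_\theta/r.
\]
Thus $E\subset\R^2$ and $|\omega|=\varrho|\xi|$ in both cases. The function $\xi$, extended evenly in $x_1$ when $n=3$, is real analytic in $\{x\in\R^2:|x|>R_0/2\}$.

Except in Lemma \ref{l:decay} and Section \ref{s:main}, differential operators and integrals are two-dimensional. Integrals without a specified domain are taken over $E$. Sets such as $\{|\xi|>s\}$ are subsets of $E$ unless we say otherwise.

Since the total flux is zero, there is a single-valued function $\psi$, vanishing on the axis if $n=3$, such that
\begin{equation}\label{psi}
\varrho u=\nabla^\perp\psi,\qquad \dive(\varrho^{-1}\nabla\psi)=\varrho\xi.
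\end{equation}
We have $\frac12\nabla|u|^2-(u\cdot\nabla)u=\xi\nabla\psi$, and the viscous term is $\varrho^{-1}\nabla^\perp(\varrho^2\xi)$. With
\[
\Psi:=\psi+2(n-2)x_2,
\]
the momentum equation therefore reads
\begin{equation}\label{Phi}
\nabla\Phi=\xi\nabla\psi+\varrho^{-1}\nabla^\perp(\varrho^2\xi)
=\xi\nabla\Psi+\varrho\nabla^\perp\xi.
\end{equation}
Rotating \eqref{Phi} and then taking the divergence, we get
\begin{equation}\label{vort}
\nabla^\perp\Phi=\xi\nabla^\perp\Psi-\varrho\nabla\xi,
\qquad
\dive(\varrho\nabla\xi)=\nabla^\perp\Psi\cdot\nabla\xi.
\end{equation}
Amick's function $\gamma:=\Phi-\Psi\xi$ satisfies
\begin{equation}\label{gamma}
\nabla\gamma=\varrho\nabla^\perp\xi-\Psi\nabla\xi.
\end{equation}
Finally, \eqref{psi} gives
\begin{equation}\label{lap}
\dive(\varrho\nabla\Psi)=\dive(\varrho\nabla\psi)=\varrho^3\xi+2(n-2)\partial_1\psi.
\end{equation}

\subsection{The energy current}

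For a smooth function $w$ we put
\[
J[w]:=-w\nabla^\perp\Phi-\varrho\xi\nabla w.
\]
If $\nabla w\cdot\nabla^\perp\psi=0$, the first equality in \eqref{Phi} gives $-\nabla w\cdot\nabla^\perp\Phi=\varrho^{-1}\nabla w\cdot\nabla(\varrho^2\xi)$. Hence in this case
\begin{equation}\label{divJ}
-\dive J[w]=\varrho^2\xi\,\dive(\varrho^{-1}\nabla w).
\end{equation}
In particular $J:=J[\psi]$ satisfies $-\dive J=\varrho|\omega|^2$, and it vanishes on the axis if $n=3$. So, whenever $\omega\in L^2$, the \emph{flux at infinity}
\begin{equation}\label{F}
\F:=\lim_{R\to\infty}\int_{E\cap S_R}J\cdot\nu
=\int J\cdot\nabla\varphi-\int\varphi\varrho|\omega|^2
\end{equation}
is well defined. Our goal is to prove that $\omega\in L^2$ and $\F=0$.

If $\xi\equiv0$ in $E$, then $J=0$ and both claims are obvious. Until Section \ref{s:main} we exclude this case. By analyticity, $\xi\ne0$ almost everywhere.

\subsection{Preliminary estimates at infinity}

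The next lemma collects some standard elliptic estimates in $\R^n$.

\begin{lemma}\label{l:decay}
The following statements hold.
\begin{enumerate}
\item If $\omega\in L^2$, then $\nabla u\in L^2$.
\item If $n=3$, then $U(R)=O(R^{-1/2})$. If moreover $\omega\in L^2$, then $U(R)=o(R^{-1/2})$.
\item For $R=|x|$ large, $|\nabla\omega(x)|\le C\big(U(R/2)+R^{-n/4}\big)M(R/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\varphi u$, extended by zero. Then $v$ is bounded, $\dive v$ has compact support, and $\curl v=\omega$ near infinity. Recall that $\Delta v=\nabla\dive v-\curl\curl v$.

(1) Taking Riesz transforms of $\dive v$ and $\curl v$, we find a matrix field $W\in L^2(\R^n)$ such that $\nabla v-W$ is harmonic. The mean value property, with a smooth radial kernel of radius $R$, bounds $|\nabla v-W|$ by $CR^{-1}\|v\|_\infty+CR^{-n/2}\|W\|_2$. Thus $\nabla v=W$.

(2) Since $v\to0$, the field $v$ is recovered from its divergence and curl by the Newton and Biot--Savart integrals. Therefore
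\[
|v(x)|\le C\int_{\R^3}|x-y|^{-2}(1+|y|)^{-3/2}\,dy\le C(1+|x|)^{-1/2}.
\]
If $\omega\in L^2$, then $v\in L^6$ by (1) and the Sobolev inequality. For $R=|x|$ large, the fields $y\mapsto R^{1/2}u(x+Ry)$ on $B_{1/2}$ are divergence free and uniformly bounded together with their curls. Hence they are bounded in $C^{1/2}(B_{1/4})$. They tend to zero in $L^6$ as $R\to\infty$, and so they also tend to zero at $y=0$.

(3) Let $\ell=(U(R/2)+R^{-n/4})^{-1}$, so that $\ell\le R^{n/4}\le R/2$. On $B_1$ define $b(y)=\ell u(x+\ell y)$ and $w(y)=\omega(x+\ell y)$. Then $|b|\le1$, $\dive b=0$ and $|\curl b|\le\ell^2M(R/2)\le C$. Thus $b$ is bounded in $C^{1/2}(B_{3/4})$. The vorticity equation becomes $\Delta w=\dive(bw)$ if $n=2$, and $\Delta w=-\curl(b\times w)$ if $n=3$. The interior $W^{1,q}$ and Schauder estimates give $|\nabla w(0)|\le C\sup_{B_1}|w|$, which is the claim.
\end{proof}

If $n=3$, then $|\xi|=|\omega_\theta|/r\le|\nabla\omega|$, so that
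\begin{equation}\label{xi3}
\xi=O(|x|^{-2}),\qquad\text{and}\quad \xi=o(|x|^{-2})\ \text{ if }\omega\in L^2.
\end{equation}
In particular, $\xi\to0$ at infinity in both dimensions.

\section{Level sets of the vorticity and of the stream function}\label{s:levels}

\subsection{Level curves of the vorticity}

We call $c\ne0$ \emph{regular} if it is a regular value of $\xi$ in $\{x\in\R^2:|x|>R_0/2\}$ and $\xi\not\equiv c$ on $S_{R_0}$. By Sard's theorem almost every $c$ is regular.

\begin{lemma}\label{l:arcs}
There is $N\in\mathbb N$ such that, for every regular $c$, the set $\{\xi=c\}$ consists of at most $N$ smooth arcs of finite length with both ends on $\partial E$. Along each arc $\gamma$ is strictly monotone, and its derivative with respect to arc length has modulus $\varrho|\nabla\xi|$.
\end{lemma}

\begin{proof}
By \eqref{gamma}, the derivative of $\gamma$ in the direction $\nabla^\perp\xi/|\nabla\xi|$ is $\varrho|\nabla\xi|>0$. Hence no component of $\{\xi=c\}$ is a closed curve. The level set is bounded because $\xi\to0$, so its components are arcs of finite length ending on $\partial E$.

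The restriction of $\xi$ to the circle $S_{R_0}$ is analytic. It is either constant or has finitely many critical points, so the number of points at which it equals $c$ is bounded independently of $c$. Each such point is an end of at most two arcs. This concludes the proof if $n=2$.

If $n=3$, we must also count the arcs with both ends on the axis. We claim that there is no bounded domain $V\subset E$ whose boundary consists of such arcs and of segments of the axis. Otherwise, multiply the second equation in \eqref{vort} by $\xi-c$ and integrate over $V$. Since $\varrho=0$ and $\Psi=2x_2$ on the axis, we obtain
\[
\int_V\varrho|\nabla\xi|^2+\int_{\partial V\cap\{x_1=0\}}(\xi-c)^2\,dx_2=0,
\]
which is impossible for a regular value. It follows that no arc has both ends on the same half-axis, and that at most one arc joins the two half-axes.
\end{proof}

\begin{corollary}\label{c:box}
For all $s,t>0$,
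\[
\int_{\{|\xi|\le s,\ |\gamma|\le t\}}\varrho|\nabla\xi|^2\le4Nst.
\]
\end{corollary}

\begin{proof}
On each arc, the integral of $\varrho|\nabla\xi|$ over the portion where $|\gamma|\le t$ is at most $2t$. Now apply the coarea formula.
\end{proof}

\begin{corollary}\label{c:Phi}
The head pressure $\Phi$ has a finite limit at infinity.
\end{corollary}

\begin{proof}
We have $|\nabla\Phi|\le|u||\omega|+C|\nabla\omega|$. If $n=3$, this is $O(|x|^{-2})$ by Lemma \ref{l:decay}, and the claim follows.

Let $n=2$. Under either (a) or (b) we get $\nabla\Phi=o(|x|^{-1})$ and $\psi\omega\to0$. Hence $\Phi-\gamma\to0$, and the oscillation of $\gamma$ on $S_R$ tends to zero. Suppose that $|x|>R>R_0$ and that $\xi(x)$ is regular. The level arc through $x$ meets $S_R$ on both sides of $x$, so
\[
\min_{S_R}\gamma\le\gamma(x)\le\max_{S_R}\gamma.
\]
Such points are dense in $\{|x|>R\}$, since $\xi$ is not constant on any open set. Therefore $\gamma$ has a limit, and so does $\Phi$.
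\end{proof}

Adding a constant to $p$ changes neither $J$ nor \eqref{EE}, so we assume henceforth that $\Phi\to0$ at infinity.

\subsection{Kinetic energy between two streamlines}

For $s>0$ we define
\[
A(s):=\sup_I\frac1{|I|}\int_{\{|\xi|>s,\ \Psi\in I\}}\varrho|\nabla\Psi|^2,
\qquad
R_s:=\sup\{|x|:x\in\overline E,\ |\xi(x)|\ge s\},
\]
where $I$ ranges over the bounded open intervals and $\sup\emptyset=0$. The flux will be controlled by
\[
L:=\limsup_{s\to0}\,s\big(A(s)+(n-2)R_s^2\big).
\]

\begin{lemma}\label{l:L}
We have $L<\infty$ and
\begin{equation}\label{shell}
\sup_{0<s<1}\int_{\{s<|\xi|<8s\}}\varrho|\omega|^2<\infty.
\end{equation}
If $\omega\in L^2$, then $L=0$.
\end{lemma}

\begin{proof}
Let $T$ be the primitive of $\one_I$ with values in $[0,|I|]$, and let $\chi\ge0$ be smooth with compact support in $\{x\in\R^2:|x|>R_0/2\}$. Writing $\one_I(\Psi)|\nabla\Psi|^2=\nabla T(\Psi)\cdot\nabla\Psi$ and integrating by parts, we get
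\begin{equation}\label{band}
\frac1{|I|}\int\chi\varrho\one_I(\Psi)|\nabla\Psi|^2
\le\int\Big(\chi|\dive(\varrho\nabla\Psi)|+\varrho|\nabla\chi||\nabla\Psi|\Big).
\end{equation}
In this formula the integrals extend over the whole plane if $n=2$, and over $\{x_1>0\}$ if $n=3$. We apply it to each shell $R\le|x|\le2R$, with $R=2^kR_0$ and $k\ge0$. Put
\[
\varepsilon(R):=R^{(n-2)/2}U(R/2)+\|\omega\|_{L^2(B_{4R}\setminus B_{R/2})},
\]
where the norm is taken in $\R^n$. By the hypotheses and Lemma \ref{l:decay}, $\varepsilon$ is bounded. It tends to zero if (a) holds and $\omega\in L^2$.

\emph{The case $n=2$.} Take a cut-off equal to $1$ on the shell and supported in $R/2<|x|<4R$, with $|\nabla\chi|\le C/R$. By \eqref{lap}, the right-hand side of \eqref{band} is at most $CR\varepsilon(R)$. Hence
\[
A(s)\le C\sum_{R\le R_s}R\,\varepsilon(R).
\]
Now $R_s=O(1/s)$, and $R_s=o(1/s)$ under (b). This proves both assertions on $L$. The integral in \eqref{shell} is at most $Cs^2R_s^2$, which is bounded.

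\emph{The case $n=3$.} In the shell, the set $\{|\xi|>s\}$ is contained in the tube $r\le a$, where
\[
a=\min(2R,\,Cs^{-1}R^{-3/2}).
\]
Take $\chi=1$ on this part of the shell, supported in $Q=\{R/2<|x|<4R,\ r<2a\}$, with $|\nabla\chi|\le C/a$. By \eqref{lap}, the integrand on the right of \eqref{band} is at most $Cr(a|\omega|+|u|+1/a)$. Since $\int_Qr\le Ca^2R$, its integral is at most $Ca^2R^{1/2}\varepsilon(R)+CaR$. Summing over the shells,
\[
sA(s)\le C\sum_R\varepsilon(R)\min\big(sR^{5/2},(sR^{5/2})^{-1}\big)+Cs^{1/5}.
\]
Together with \eqref{xi3}, this proves the assertions on $L$. Finally, each shell contributes to \eqref{shell} at most $Cs^2a^4R\le C\min(s^2R^5,s^{-2}R^{-5})$, and the sum of these terms is bounded uniformly in $s$.
\end{proof}

\section{Oscillation of the vorticity along streamlines}\label{s:crossing}

Let $C_0\ge8$ be an absolute constant, to be chosen in the next proof. Fix any $\delta>0$ with
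\begin{equation}\label{delta}
\delta^2>C_0L.
\end{equation}
Then there is $s_0>0$ such that
\begin{equation}\label{small}
A(s)+(n-2)R_s^2\le\frac{\delta^2}{C_0s}\qquad\text{for }s<s_0.
\end{equation}
Choose $\Lambda$ larger than the maximum of $|\psi|+2|x|$ on the compact set of all $x\in\overline E$ with $|\xi(x)|\ge s_0$ or $|x|\le2R_0$. Define
\[
\lambda(s):=\Lambda+\delta s^{-1/2}.
\]
Considering separately $s<s_0$ and $s\ge s_0$, we see that for every $s>0$ and every $x\in\overline E$ with $|\xi(x)|\ge s$,
\begin{equation}\label{bdry}
|\Psi(x)-\psi(x)|<\lambda(2s),
\qquad\text{and}\quad |\Psi(x)|<\lambda(2s)\ \text{ if }x\in\partial E.
\end{equation}

The following proposition is the main step of the argument.

\begin{proposition}\label{p:cross}
For every $s>0$, no connected component of $\{|\Psi|>\lambda(s)\}$ meets both $\{|\xi|\le s\}$ and $\{|\xi|\ge2s\}$.
\end{proposition}

\begin{proof}
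For $s\ge s_0$ this holds by the choice of $\Lambda$. By induction, it is enough to prove it for $s<s_0$ assuming it for $2s$. Suppose that it fails for $s$. We treat the case of a component of $\{\Psi>\lambda(s)\}$ which contains a point with $\xi\le s$ and a point with $\xi\ge2s$. The other choices of signs are handled in the same way.

Let $I=(\lambda(2s),\lambda(s))$ and $d=|I|$, so that $d\ge\delta s^{-1/2}/4$. Choose $\zeta\in C_c^\infty(I)$ with
\[
0\le\zeta\le1,\qquad|\zeta'|\le C/d,\qquad\int_I\zeta^2\ge d/2.
\]
All constants in this proof are absolute.

\emph{Step 1: an energy estimate.} Let $W$ be the union of the components of $\{\Psi>\lambda(2s)\}$ which meet $\{|\xi|\le2s\}$. By the inductive assumption, $|\xi|<4s$ on $W$. Put $v=(\xi-s)^+$. By \eqref{bdry}, the function $v\zeta(\Psi)^2\one_W$ is Lipschitz and has compact support in $E$. Use it as a test function in the second equation of \eqref{vort}. The transport term is the integral of $\frac12\dive(v^2\zeta(\Psi)^2\one_W\nabla^\perp\Psi)$, so it vanishes. By the Cauchy--Schwarz inequality,
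\begin{equation}\label{cacc}
\int_W\varrho\,\zeta(\Psi)^2|\nabla v|^2
\le4\int_W\varrho\,v^2\zeta'(\Psi)^2|\nabla\Psi|^2
\le C\,\frac{s^2A(s)}{d}.
\end{equation}

\emph{Step 2: construction of a Jordan curve.} Pick regular values $c_1\in(s,5s/4)$ and $c_2\in(7s/4,2s)$. Join the two given points by a simple polygonal arc in $\{\Psi>\lambda(s)\}$. It has a subarc $\alpha_0$ which starts on $\{\xi=c_1\}$, ends on $\{\xi=c_2\}$, and satisfies $c_1<\xi<c_2$ in between.

By Lemma \ref{l:arcs}, we can continue from each end of $\alpha_0$ along the level curve $\{\xi=c_i\}$ until it first reaches $\partial E$. Call these arcs $\alpha_1$ and $\alpha_2$. Then $\alpha_1\cup\alpha_0\cup\alpha_2$ is a simple arc. Closing it along $\partial E$, we obtain a rectifiable Jordan curve, whose interior we denote by $V$.

\emph{Step 3: the transport across the layer.} Let $f$ be smooth, with $f=0$ on $(-\infty,4s/3]$, $f=1$ on $[5s/3,\infty)$, and $s|f'|+s^2|f''|\le C$. By \eqref{bdry}, the form $f(\xi)\zeta(\Psi)^2\,d\Psi$ has compact support in $E$, and we extend it by zero to $\R^2$. It vanishes on $\alpha_0$, on $\alpha_1$ and on $\partial E$. Along $\alpha_2$ we have $f(\xi)=1$, while $\Psi$ goes from a value above $\lambda(s)$ to a value below $\lambda(2s)$. Green's theorem gives
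\[
\frac d2\le\int_I\zeta^2=\Big|\int_V f'(\xi)\zeta(\Psi)^2\,\nabla^\perp\Psi\cdot\nabla\xi\Big|.
\]
The function $f'(\xi)\zeta(\Psi)^2$ vanishes near $\partial V$, and its support lies in $W\cap\{s<\xi<2s\}$. We may therefore use \eqref{vort} and integrate by parts in $V$. By \eqref{cacc} and the definition of $A(s)$,
\[
\frac d2\le\frac C{s^2}\int_W\varrho\,\zeta(\Psi)^2|\nabla v|^2
+\frac Cs\int_W\varrho\,\zeta(\Psi)|\zeta'(\Psi)||\nabla\Psi||\nabla v|
\le C\,\frac{A(s)}d.
\]
Thus $\delta^2/s\le CA(s)$. This contradicts \eqref{small} if $C_0$ is large enough.
\end{proof}

We will use the corresponding statement for $\psi$. Set $\mu(s):=2\lambda(s)$.

\begin{corollary}\label{c:cross}
For every $s>0$, no connected component of $\{|\psi|>\mu(s)\}$ meets both $\{|\xi|\le s\}$ and $\{|\xi|\ge2s\}$.
\end{corollary}

\begin{proof}
Otherwise the component contains a path which joins $\{|\xi|=s\}$ to $\{|\xi|=2s\}$ within $\{|\xi|\ge s\}$. By \eqref{bdry}, $|\Psi|>\lambda(s)$ on this path, contrary to Proposition \ref{p:cross}.
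\end{proof}

\section{Eddies}\label{s:eddies}

\subsection{Partition into maximal eddies}

\begin{definition}
Let $\sigma$ be dyadic. A \emph{$\sigma$-eddy} is a connected component of $\{|\psi|>\mu(\sigma)\}$ on which $|\xi|>\sigma$. It is \emph{maximal} if it is not contained in a $\sigma'$-eddy with $\sigma'>\sigma$.
\end{definition}

Since $\mu$ is decreasing, a $\sigma$-eddy which meets a $\sigma'$-eddy with $\sigma'\ge\sigma$ is contained in it. Hence the maximal eddies are pairwise disjoint. Since $\xi$ is bounded, every eddy is contained in a maximal one.

\begin{lemma}\label{l:eddy}
The following statements hold.
\begin{enumerate}
\item A maximal $\sigma$-eddy $V$ has compact closure in $E\setminus\overline B_{2R_0}$. On $V$ we have $\sigma<|\xi|<4\sigma$ and $\psi\xi<0$.
\item If $\xi(x)\ne0$ and $|\psi(x)|>16\lambda(|\xi(x)|)$, then $x$ belongs to a maximal $\sigma$-eddy, and $|\psi(x)|>4\mu(\sigma)$.
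\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $V$ is bounded because $\xi\to0$. Its closure avoids $\partial E$ and $\overline B_{2R_0}$, where $|\psi|<\Lambda$. The component of $\{|\psi|>\mu(2\sigma)\}$ containing $V$ is not a $2\sigma$-eddy, so it meets $\{|\xi|\le2\sigma\}$. By Corollary \ref{c:cross}, $|\xi|<4\sigma$ on it. Both $\psi$ and $\xi$ have constant sign on $V$. Evaluating the second equation in \eqref{psi} at a point of $V$ where $|\psi|$ is maximal, we see that these signs are opposite.

(2) Note that $\mu(\tau)\le4\lambda(|\xi(x)|)$ whenever $\tau>|\xi(x)|/4$. Take a dyadic $\tau$ with $2\tau\le|\xi(x)|<4\tau$. By Corollary \ref{c:cross}, the point $x$ lies in a $\tau$-eddy, and therefore in a maximal $\sigma$-eddy with $\sigma\ge\tau$. Then $4\mu(\sigma)\le16\lambda(|\xi(x)|)<|\psi(x)|$.
\end{proof}

\subsection{Truncation of the stream function}

Fix two smooth odd functions $h_1,h_2\colon\R\to\R$ such that $|h_i(\tau)|\le|\tau|$, $h_i(\tau)=\tau$ for $|\tau|\le2$, and
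\begin{itemize}
\item $h_1$ is nondecreasing, concave on $[0,\infty)$, and constant on $[4,\infty)$;
\item $h_2=0$ on $[4,\infty)$.
\end{itemize}
Given a dyadic $s$, define
\[
\psi_s:=\begin{cases}
\mu(\sigma)\,h_1\big(\psi/\mu(\sigma)\big)&\text{on the maximal $\sigma$-eddies with }\sigma\le s/4,\\
\mu(\sigma)\,h_2\big(\psi/\mu(\sigma)\big)&\text{on the maximal $\sigma$-eddies with }\sigma\in\{s/2,s\},\\
\psi&\text{elsewhere.}
\end{cases}
\]
On a compact subset of $\overline E$, the function $\psi$ is altered in only finitely many eddies. Indeed, only finitely many $\sigma$ occur, and for each of them the compact part of $\{|\psi|\ge2\mu(\sigma)\}$ in question meets finitely many components of $\{|\psi|>\mu(\sigma)\}$. Thus $\psi_s$ is smooth. Moreover $|\psi_s|\le|\psi|$, $|\nabla\psi_s|\le C|\nabla\psi|$ with $C$ absolute, and $\nabla\psi_s\cdot\nabla^\perp\psi=0$. We set
\[
J_s:=J[\psi_s],\qquad D_s:=-\dive J_s.
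\]
The truncation redistributes the dissipation inside each eddy. The next lemma shows that it creates only a bounded amount of negative dissipation.

\begin{lemma}\label{l:D}
We have $D_s=\varrho|\omega|^2$ on $\{|\xi|\ge4s\}$, and
\[
\int_{\{|\xi|<4s\}}|D_s|\le C\int_{\{|\xi|<4s\}}\varrho|\omega|^2,
\qquad \sup_{s<1}\int D_s^-<\infty.
\]
\end{lemma}

\begin{proof}
Outside the modified eddies, which lie in $\{|\xi|<4s\}$, we have $D_s=\varrho|\omega|^2$. Let $V$ be a modified $\sigma$-eddy and write $\mu=\mu(\sigma)$. By \eqref{divJ} and \eqref{psi},
\begin{equation}\label{Ds}
D_s=h_i'(\psi/\mu)\,\varrho|\omega|^2+\mu^{-1}h_i''(\psi/\mu)\,\varrho\xi|\nabla\psi|^2\qquad\text{in }V.
\end{equation}
The restriction of $J_s-J$ to $V$ has compact support, so
\begin{equation}\label{PB}
\int_VD_s=\int_V\varrho|\omega|^2.
\end{equation}

If $i=1$, both terms in \eqref{Ds} are nonnegative, because $\psi\xi<0$ and $\tau h_1''(\tau)\le0$. Hence $D_s^-=0$ on $V$, and \eqref{PB} gives $\int_V|D_s|=\int_V\varrho|\omega|^2$.

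If $i=2$, multiply \eqref{lap} by $T=\min(|\psi|-\mu,3\mu)$, which vanishes on $\partial V$, and integrate over $V$. The term $T\partial_1\psi$ is the derivative of a Lipschitz function vanishing on $\partial V$, so it does not contribute. We get
\[
\int_{V\cap\{|\psi|<4\mu\}}\varrho|\nabla\psi|^2\le3\mu\int_V\varrho^3|\xi|.
\]
Since $\sigma<|\xi|<4\sigma$ on $V$ and $\varrho^3\xi^2=\varrho|\omega|^2$, formula \eqref{Ds} yields $\int_V|D_s|\le C\int_V\varrho|\omega|^2$ with $C$ absolute.

The first inequality follows by summing over the disjoint eddies. For the second one, the eddies with $i=2$ lie in $\{s/2<|\xi|<4s\}$, and we apply \eqref{shell}.
\end{proof}

\section{Estimate of the flux at infinity}\label{s:flux}

\subsection{Choice of the cut-off}

Fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. For dyadic $s$ let
\[
t:=\delta\sqrt s,\qquad \eta:=1-\theta(\xi/s)\,\theta(\Phi/t).
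\]
The function $\eta$ has bounded support, because $\xi$ and $\Phi$ tend to zero. It equals $1$ on $\{|\xi|\ge2s\}$, so $\eta\to1$ almost everywhere as $s\to0$.

The field $J_s$ coincides with $J$ on the support of $\nabla\varphi$, and it vanishes on the axis if $n=3$. Integrating $\dive(\varphi\eta J_s)$ over $E$, we obtain
\begin{equation}\label{identity}
I(s):=\int\varphi\nabla\eta\cdot J_s=\int\varphi\eta D_s-\int\eta\,J\cdot\nabla\varphi.
\end{equation}

\begin{lemma}\label{l:I}
We have $\limsup_{s\to0}|I(s)|\le C\delta^2$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $N$, and $s$ is small in terms of $\delta$ and of the solution. In particular $s<s_0$ and $\Lambda\le\delta(2s)^{-1/2}$. Consider the set
\[
K:=\big\{0<|\xi|\le2s,\ |\Phi|\le2t,\ |\psi|\le16\lambda(|\xi|)\big\},
\]
and write $\|g\|^2:=\int_K\varrho|g|^2$. By \eqref{bdry},
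\begin{equation}\label{onK}
|\psi|+|\Psi|\le C\delta|\xi|^{-1/2},\qquad|\gamma|\le Ct\qquad\text{on }K.
\end{equation}

\emph{Step 1: estimates on $K$.} Corollary \ref{c:box} gives
\begin{equation}\label{X}
\|\nabla\xi\|^2\le Cst=C\delta s^{3/2}.
\end{equation}
Now split $K$ into the sets where $\sigma<|\xi|\le2\sigma$, with $\sigma\le s$ dyadic. By \eqref{onK} and \eqref{small},
\[
\|\xi\nabla\Psi\|^2\le C\sum_{\sigma\le s}\sigma^2\,\delta\sigma^{-1/2}A(\sigma)\le C\delta^3s^{1/2}.
\]
If $n=3$, we have in addition $\varrho^{5/2}|\xi|\le|x|^{3/2}|\omega|=O(1)$, so that $\varrho^2=O(|\xi|^{-4/5})$. In this case Corollary \ref{c:box} and \eqref{small} give
\[
\|\varrho\nabla\xi\|^2=O\Big(\sum_{\sigma\le s}\sigma^{1/5}t\Big)=o(s^{1/2}),
\qquad
\|\xi\|^2\le C\sum_{\sigma\le s}\sigma^2R_\sigma^3\le C\delta^3s^{1/2}.
\]
If $n=2$, then $\Psi=\psi$, and $\|\varrho\nabla\xi\|^2=o(s^{1/2})$ by \eqref{X}. In both cases, using \eqref{Phi}, we arrive at
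\begin{equation}\label{Y}
\|\xi\nabla\psi\|+\|\nabla\Phi\|\le C\delta^{3/2}s^{1/4}.
\end{equation}
Consequently the function $G:=|\nabla\xi|/s+|\nabla\Phi|/t$ satisfies
\begin{equation}\label{G}
\|G\|\le C\delta^{1/2}s^{-1/4}.
\end{equation}

\emph{Step 2: decomposition of $I(s)$.} Write $\nabla\eta=\eta_\xi\nabla\xi+\eta_\Phi\nabla\Phi$, where $\eta_\xi=-s^{-1}\theta'(\xi/s)\theta(\Phi/t)$. Put $H:=\varphi\psi_s\xi\eta_\xi$, a smooth function with bounded support. By \eqref{vort},
\[
\nabla\eta\cdot\nabla^\perp\Phi=\eta_\xi\big(\xi\dive(\varrho\nabla\xi)-\varrho|\nabla\xi|^2\big).
\]
Inserting this in the definition of $I(s)$ and integrating by parts, we find
\begin{equation}\label{three}
I(s)=-\int\varphi\varrho\xi\,\nabla\psi_s\cdot\nabla\eta
+\int\varphi\psi_s\eta_\xi\,\varrho|\nabla\xi|^2
+\int\varrho\nabla H\cdot\nabla\xi.
\end{equation}

All three integrands vanish almost everywhere outside $K$. This is clear where $|\xi|>2s$ or $|\Phi|>2t$. Consider then a point with $0<|\xi|\le2s$ and $|\psi|>16\lambda(|\xi|)$. By Lemma \ref{l:eddy}, it lies in a maximal $\sigma$-eddy with $\sigma\le s$, and $|\psi|>4\mu(\sigma)$ there. Hence $\psi_s$ is constant near this point. If $\sigma\in\{s/2,s\}$, the constant is zero. If $\sigma\le s/4$, then $|\xi|<s$ and $\eta_\xi=0$ nearby. In either case both $\nabla\psi_s$ and $\psi_s\eta_\xi$ vanish in a neighbourhood of the point.

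\emph{Step 3: conclusion.} Since $|\nabla\eta|\le CG$, the first integral in \eqref{three} is bounded by $C\|\xi\nabla\psi\|\,\|G\|\le C\delta^2$.

On the part of $K$ which lies in the support of $\eta_\xi$ we have $|\xi|\ge s$, and so $|\psi_s|\le C\delta s^{-1/2}$. Thus the second integral is bounded by $C\delta s^{-3/2}\|\nabla\xi\|^2\le C\delta^2$.

For the same reason, on $K$,
\[
|\nabla H|\le C\big(|\psi||\nabla\varphi|+s^{-1}|\xi\nabla\psi|+\delta s^{-1/2}G\big).
\]
By \eqref{Y} and \eqref{G}, $\|\nabla H\|\le O(1)+C\delta^{3/2}s^{-3/4}$. In view of \eqref{X}, the third integral is bounded by $o(1)+C\delta^2$.
\end{proof}

\subsection{Finiteness of the dissipation and vanishing of the flux}

We now apply Lemma \ref{l:I} twice, first with a large $\delta$ and then with an arbitrarily small one.

\begin{proposition}\label{p:flux}
We have $\omega\in L^2$ and $\F=0$.
\end{proposition}

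\begin{proof}
By Lemma \ref{l:L}, $L$ is finite, so some $\delta$ satisfies \eqref{delta}. From \eqref{identity} and Lemma \ref{l:D},
\[
\int_{\{|\xi|\ge4s\}}\varphi\varrho|\omega|^2
\le|I(s)|+\int|J||\nabla\varphi|+\int D_s^-.
\]
The right-hand side stays bounded as $s\to0$, by Lemmas \ref{l:I} and \ref{l:D}. Hence $\omega\in L^2$.

Lemma \ref{l:L} now gives $L=0$, so every $\delta>0$ satisfies \eqref{delta}. For fixed $\delta$, Lemma \ref{l:D} and dominated convergence allow us to pass to the limit in \eqref{identity}. Recalling \eqref{F},
\[
\lim_{s\to0}I(s)=\int\varphi\varrho|\omega|^2-\int J\cdot\nabla\varphi=-\F.
\]
Thus $|\F|\le C\delta^2$ by Lemma \ref{l:I}. Neither $\F$ nor $N$ depends on $\delta$, and so $\F=0$.
\end{proof}

\section{Energy equality: proof of the Main Theorem}\label{s:main}

It remains to express Proposition \ref{p:flux} in terms of the velocity. Integrals and differential operators are now those of $\R^n$.

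\begin{theorem}\label{t:main}
Every admissible solution satisfying {\rm(a)} or {\rm(b)} has finite Dirichlet integral near infinity and satisfies \eqref{EE}.
\end{theorem}

\begin{proof}
We know that $\omega\in L^2$ and $\F=0$, by Proposition \ref{p:flux}, or trivially if $\xi\equiv0$. By Lemma \ref{l:decay}, $\nabla u\in L^2$. Consider the fields
\[
j:=\Phi u-\tfrac12\nabla|u|^2,\qquad k:=(u\cdot\nabla)u.
\]
By \eqref{NS}, $\dive j=-|\nabla u|^2$. Hence \eqref{EE} holds provided that the flux of $j$ through $S_R$ tends to zero as $R\to\infty$.

In the plane of Section \ref{s:setting} we have
\[
\varrho(j+k)=\Phi\nabla^\perp\psi-\varrho\xi\nabla\psi=J+\nabla^\perp(\psi\Phi).
\]
The last term has no flux through $E\cap S_R$, since $\psi\Phi$ is single-valued and, for $n=3$, vanishes on the axis. As $\F=0$, the flux of $j+k$ through $S_R$ tends to zero.

The flux of $k$ has a limit, because $|\dive k|\le|\nabla u|^2$. Let $m$ be the mean of $u$ over $B_{2R}\setminus B_R$. The flux of $u$ through a large sphere does not change when the sphere is slightly translated, so $(m\cdot\nabla)u$ has zero flux. By the Poincar\'e inequality,
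\[
\Big|\frac1R\int_R^{2R}\!\!\int_{S_\tau}k\cdot\nu\,dS\,d\tau\Big|
\le\frac1R\int_{B_{2R}\setminus B_R}|u-m||\nabla u|\,dx
\le C\int_{B_{2R}\setminus B_R}|\nabla u|^2\,dx.
\]
The right-hand side tends to zero. Therefore the limiting flux of $k$ is zero, and so is that of $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
The boundary condition implies that the total flux is zero, so $u$ is admissible. Since $\partial\Omega$ is Lipschitz, $p\in L^2(\Omega\cap B_R)$, and we may multiply \eqref{NS} by $u$ and integrate over $\Omega\cap B_R$. This gives
\[
\int_{\Omega\cap B_R}|\nabla u|^2\,dx=-\int_{S_R}\big(\Phi\,u\cdot\nu-u\cdot\partial_\nu u\big)\,dS.
\]
Adding \eqref{EE}, we find $\int_\Omega|\nabla u|^2\,dx=0$. Hence $u$ is constant, and the constant is zero by the boundary condition.
\end{proof}

\end{document}
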